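\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}

\title[Rouquier Blocks for Finite Classical Groups]{On Rouquier Blocks for
Finite Classical Groups: a Short Proof of Livesey's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Livesey proved that, at linear primes, the unipotent Rouquier blocks of
abelian defect of the finite classical groups are Morita equivalent to
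principal blocks of wreath products or of subgroups of index two in them. We
give a short proof. A general criterion allows the equivalence to be tested on
a single sum of unipotent characters, and in every type the test reduces to one
count of standard tableaux.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Notation}\label{sec:intro}

Throughout, $p$ is an odd prime and $(K,\cO,k)$ is a $p$-modular system large
enough for every group that occurs. Rouquier blocks owe their interest to the
following conjecture \cite{Br1}.

\begin{con}[Brou\'e]
A block of a finite group with abelian defect groups is derived equivalent to
its Brauer correspondent.
\end{con}

Its proof for the symmetric groups has two main parts.
\begin{enumerate}
\item For each weight $w<p$ certain blocks, the Rouquier blocks, are Morita
equivalent to the principal block of $S_p\wr S_w$ (J. Chuang and R. Kessar
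\cite{CK}).
\item Blocks of equal weight are derived equivalent (J. Chuang and R. Rouquier
\cite{CR}).
\end{enumerate}
The analogue of (1) for general linear groups is due to H. Miyachi \cite{Mi}
and W. Turner \cite{Tu}; see also \cite{HM}. For the other classical groups at
linear primes it is due to M. Livesey \cite{Liv}. His theorem is an ingredient
in the work of O. Dudas, M. Varagnolo and E. Vasserot on the conjecture
\cite{DVV}, and P. Li, Y. Liu and J. Zhang have extended the construction to
isolated blocks of $SO_{2n+1}(q)$ \cite{LLZ}. Our purpose is to prove his
theorem more simply.

Let $q$ be a prime power not divisible by $p$, and let $d$ be its order modulo
$p$. We consider the groups $U_n(q)\leq GL_n(q)$, where $q=q_0^2$, and, for $q$
odd, the groups
\[
Sp_{2n}(q),\quad CSp_{2n}(q),\quad SO_{2n+1}(q),\quad SO^\pm_{2n}(q),\quad
CSO^\pm_{2n}(q).
\]
We always assume that $p$ is \emph{linear}. For the unitary groups this means
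that $-q_0$ has order $2d$ modulo $p$, and for the others that $d$ is odd. Let
$Z_p$ be the Sylow $p$-subgroup of $\F_q^\times$ for the conformal groups
$CSp_{2n}(q)$ and $CSO^\pm_{2n}(q)$, and let $Z_p=1$ otherwise.

Let $J$ be the antidiagonal permutation matrix of size $d$. For $A\in GL_d(q)$
put $A'=JA^{-t}J$; in the unitary case also raise the entries to the power
$q_0$. Let $\epsilon=-1$ in the symplectic cases and $\epsilon=1$ otherwise.
Define
\[
GL_d(q).2=\langle GL_d(q),s\rangle,\quad s^2=\epsilon I,\quad sAs^{-1}=A',
\qquad \Gamma=GL_d(q).2\wr S_w .
\]
(The symplectic formula for $sAs^{-1}$ in \cite[Section 1]{Liv} has a stray
minus sign. The matrices of \cite[Section 9]{Liv} give the group above.) Let
$M$ be the kernel of the homomorphism $\Gamma\to\{\pm1\}$ which is trivial on
$GL_d(q)\wr S_w$ and sends each copy of $s$ to $-1$.

Rouquier blocks are defined in Section~\ref{sec:blocks}. They can be degenerate
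only for $SO^+_{2n}(q)$ and $CSO^+_{2n}(q)$. The main theorem is as follows.

\begin{thm}[Livesey]\label{thm:intro}
Let $0\leq w<p$. Each of the above families contains a group with a unipotent
Rouquier block of weight $w$. For $SO^+_{2n}(q)$ and $CSO^+_{2n}(q)$ with
$w\geq1$, both degenerate and non-degenerate ones occur. Let $B$ be any
unipotent Rouquier block of weight $w$.
\begin{enumerate}
\item If $B$ is non-degenerate, it is Morita equivalent to the principal block
of $\cO(\Gamma\times Z_p)$.
\item If $B$ is degenerate, it is Morita equivalent to the principal block of
$\cO(M\times Z_p)$.
\end{enumerate}
\end{thm}

We keep the framework of \cite{CK,Tu,Liv}, in which the Green correspondent of
$B$ is compared with a bimodule affording induction truncated by blocks. In
\cite{Liv} the comparison is made by finding the rank of an endomorphism ring.
This involves every character of a block of a Levi subgroup. It therefore needs
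the semisimple classes of the dual groups, the Jordan decomposition of
characters, the blocks and Harish-Chandra induction of non-unipotent
characters, and a long summation, which is then redone in the degenerate case.

We dispense with this calculation. The obstruction to a Morita equivalence is a
bimodule which is projective on each side. Such a bimodule vanishes as soon as
it kills one character whose reduction contains every simple module. We use the
sum of the unipotent characters in the block of the Levi subgroup. Each
truncated induction then slides one bead on an abacus in all possible ways, and
the only count needed is Lemma~\ref{lem:count}. One argument covers the
degenerate and non-degenerate blocks. It also allows cores of rank zero, which
are excluded in \cite{Liv} for the non-unitary groups, and which are the only
degenerate cores when $d=1$.

Section~\ref{sec:comb} contains the combinatorics, including a version for two
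abaci of the abacus lemma of \cite{CK}. Section~\ref{sec:brauer} proves the
criterion for a Morita equivalence. The idea of detecting such an equivalence
in characteristic zero goes back to Brou\'e \cite{Br2}.
Sections~\ref{sec:groups}--\ref{sec:blocks} describe the groups and state the
standard facts on unipotent characters and blocks that we quote. The theorem is
proved in Section~\ref{sec:main}. No result of \cite{CK,Liv,Mi,Tu} is assumed.
For the deduction of Brou\'e's conjecture for $B$ we refer to
\cite[Section 10]{Liv}.

\section{Some Combinatorics}\label{sec:comb}

\subsection{Pairs and Cores}

A finite set $X$ of non-negative integers is a beta-set for the partition whose
parts are the numbers $|\{y\notin X:0\leq y<x\}|$, for $x\in X$. We display $X$
on an abacus with runners $0,\dots,d-1$ from left to right and rows $0,1,\dots$
from top to bottom. The element $rd+j$ is a bead in row $r$ on runner $j$.

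By a \emph{pair} we mean an ordered pair $\Lambda=(X_0,X_1)$ of beta-sets,
displayed on two abaci. We write $\lambda_0,\lambda_1$ for its partitions and
put $\Lambda^*=(X_1,X_0)$. We write $\Lambda\subset\Lambda'$ if $|X_t|=|X'_t|$
and $\lambda_t\subseteq\lambda'_t$ for $t=0,1$. In that case $\Lambda'/\Lambda$
denotes the disjoint union of the two skew diagrams.

A \emph{slide} $\Lambda\to\Lambda'$ moves one bead one place down its runner
into an empty position. A pair is a \emph{core} if all its beads are as high as
possible on their runners. Every pair is reached from a unique core by a
sequence of slides, whose length is the \emph{weight} of the pair.

A core $\rho$ is \emph{$w$-Rouquier} if on each of its abaci the numbers $n_j$
of beads on the runners satisfy
\[
n_j\geq w\quad(0\leq j\leq d-1),\qquad
n_{j+1}\geq n_j+w-1\quad(0\leq j\leq d-2).
\]
The first condition is only a normalisation, achieved by inserting full rows at
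the top of both abaci.

\subsection{Slides and Hooks}

Fix a $w$-Rouquier core $\rho$. The \emph{hooks} of size $d$ are the $d$
partitions $(j+1,1^{d-1-j})$, for $0\leq j\leq d-1$.

\begin{lem}\label{lem:abacus}
Let $\Lambda$ have core $\rho$ and weight less than $w$.
\begin{enumerate}
\item If $\Lambda\subset\Lambda'$, $|\Lambda'/\Lambda|=d$ and $\Lambda'$ has
core $\rho$ or $\rho^*$, then $\Lambda\to\Lambda'$.
\item If $\Lambda\to\Lambda'$, then $\Lambda'/\Lambda$ is a translate of the
diagram of a hook of size $d$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:right}
\text{in each row of each abacus of $\Lambda$, all positions to the right of a
bead are occupied.}
\end{equation}
If not, some row $r$ has a bead on runner $j$ and a gap on runner $j+1$. The
lowest bead on runner $j$ has made at least $r-n_j+1$ slides. At least
$n_{j+1}-r$ beads on runner $j+1$ lie below the gap, and each has made a slide.
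So the weight is at least $n_{j+1}-n_j+1\geq w$, a contradiction.

(1) The inclusion $\lambda_t\subseteq\lambda'_t$ says that, for every $x$, the
set $X'_t$ has at least as many elements $\geq x$ as $X_t$ has. This remains
true when their common elements are discarded. Hence $\Lambda'$ arises by moving
some beads forward, through a total distance $d$, to positions that are empty
in $\Lambda$. By \eqref{eq:right} each of them lands in a later row. The sum of
the runner numbers of all beads on both abaci is the same for $\rho$ and
$\rho^*$, hence for $\Lambda$ and $\Lambda'$. So the sum of the row numbers
increases by exactly $1$. Thus just one bead moves, and it moves a distance $d$.

(2) Suppose the bead slides from $x$ to $x+d$ on runner $j$. By
\eqref{eq:right} the first $d-j$ of the positions $x,\dots,x+d$ are occupied in
$\Lambda$ and the last $j+1$ are empty. These $d-j$ beads represent equal
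parts. The slide has the same effect as advancing the last of them by $j+1$ and
each of the others by $1$. It therefore adds the diagram of
$(j+1,1^{d-1-j})$.
\end{proof}

For $\Lambda$ with core $\rho$ let $m_\Lambda$ be the number of sequences of
slides from $\rho$ to $\Lambda$.

\begin{lem}\label{lem:count}
We have $\sum m_\Lambda^2=(2d)^w\,w!$, the sum being over the pairs with core
$\rho$ and weight $w$.
\end{lem}

\begin{proof}
The distances travelled by the beads on a runner form a partition, and a slide
adds a box to it. So these pairs correspond to the $2d$-tuples of partitions of
total size $w$, and $m_\Lambda$ counts the standard tableaux on such a tuple.
Since the squares of the character degrees of $S_n$ add up to $n!$, the sum is
\[
\sum_{w_1+\dots+w_{2d}=w}\binom{w}{w_1,\dots,w_{2d}}^2w_1!\cdots w_{2d}!
=(2d)^w\,w!.\qedhere
\]
\end{proof}

\section{The Brauer Homomorphism}\label{sec:brauer}

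In this section $G$ is any finite group and $P$ is a $p$-subgroup. Superscripts
denote fixed points under conjugation. The Brauer homomorphism
$\Br_P:(\cO G)^P\to kC_G(P)$ discards the group elements outside $C_G(P)$ and
reduces the coefficients. It is an $N_G(P)$-equivariant algebra homomorphism,
and
\[
\Br_P\circ\Tr_P^G=\Tr_P^{N_G(P)}\circ\Br_P .
\]
If $b$ is a block idempotent with defect group $P$, then $b$ is in the image of
$\Tr_P^G$, and by Brauer's first main theorem $\Br_P(b)$ is a primitive
idempotent of $(kC_G(P))^{N_G(P)}$. See \cite{Th} for these facts.

\begin{prop}\label{prop:criterion}
Let $P\leq L\trianglelefteq N\leq G$ with $N=LN_G(P)$ and $p\nmid[N:L]$. Let
$b$ be a block idempotent of $\cO G$ with defect group $P$, let $f$ be an
$N$-stable sum of block idempotents of $\cO L$ with defect group $P$, and let
$e\in(\cO G)^L$ be an idempotent. Assume that
\[
\Br_P(b)=\Br_P(f)=\Br_P(e).
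\]
Let $W$ be a finite-dimensional $KLf$-module, put $Y=KGe\otimes_{KL}W$, and
suppose that:
\begin{enumerate}
\item[(a)] every simple $kLf$-module is a composition factor of a modular
reduction of $W$;
\item[(b)] every simple summand of the $KL$-module $eY$ occurs in $W$;
\item[(c)] $\dim\End_{KG}(Y)=\dim\End_{KN}(\Ind_L^NW)$.
\end{enumerate}
Then $\cO Nf$ is a block, and a direct summand of the
$(\cO G,\cO N)$-bimodule $\cO G$ induces a Morita equivalence between $\cO Gb$
and $\cO Nf$.
\end{prop}

The first two steps of the proof are standard, and express the Green
correspondence argument of \cite{CK} in terms of idempotents.

\begin{proof}
Put $\beta=\Br_P(b)$. As $p\nmid[N:L]$, every block of $\cO Nf$ has defect
group $P$ and so has non-zero image under $\Br_P$. Since $\beta$ is primitive,
$\cO Nf$ is a single block. Write $bf$ as a sum of orthogonal primitive
idempotents of $(\cO G)^N$, and choose one of them, $i$, with $\Br_P(i)\neq0$.
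Then $\Br_P(i)=\beta$, again by primitivity. The rings $Z(\cO Gb)$ and
$Z(\cO Nf)$ are local, so an element of either which maps to $\beta$ is a unit.

\emph{Step 1: $\cO Gi$ induces a Morita equivalence between $\cO Gb$ and
$i\cO Gi$.} Write $b=\Tr_P^G(y)$. The element $\Tr_P^G(iy)$ of $Z(\cO Gb)$ lies
in the ideal $\cO Gi\cO G$ and maps to
$\Tr_P^{N_G(P)}(\beta\Br_P(y))=\beta$. It is therefore a unit, and
$\cO Gi\cO G=\cO Gb$.

\emph{Step 2: the algebra homomorphism $\cO Nf\to i\cO Gi$, $x\mapsto xi$, is a
split injection of $(\cO N,\cO N)$-bimodules.} Let $\pi:\cO G\to\cO N$ be the
bimodule map which discards the group elements outside $N$. Then
$\pi(i)\in Z(\cO Nf)$ maps to $\beta$, because $C_G(P)\leq N$. So $\pi(i)$ is a
unit, and the claim follows from $\pi(xi)=x\pi(i)$.

Write $i\cO Gi=\cO Ni\oplus Q$ as bimodules. It remains to prove that $Q=0$.

\emph{Step 3: as an $(\cO L,\cO L)$-bimodule, $i\cO Gi$ is isomorphic to a
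summand of $e\cO Ge$.} The $p'$-group $N/L$ acts on $E=(i\cO Gi)^L$, and $E^N$
is local. The kernel $\cI$ of $\Br_P$ on $E$ is a proper ideal, stable under
$N=LN_G(P)$. Its image in the semisimple algebra $E/J(E)$ is generated by an
$N$-fixed central idempotent. By averaging over $N/L$, lift this idempotent to
an element $z\in\cI\cap E^N$. Then $z$ is not a unit of $E^N$, so $i-z$ is, and
the idempotent must be zero. Thus $\cI\subseteq J(E)$. Now $i-iei\in\cI$, so
$iei$ has an inverse $u$ in $E$. The bimodule map $i\cO Gi\to e\cO Ge$,
$x\mapsto exe$, has the left inverse $x\mapsto uxu$.

\emph{Step 4: $Q=0$.} By Steps 2 and 3 the $KL$-module
$eY=e\cO Ge\otimes_{\cO L}W$ has a summand isomorphic to
\[
\Res^N_L\Ind_L^NW\ \oplus\ (Q\otimes_{\cO L}W).
\]
By adjunction, (c) says that $\Hom_{KL}(W,eY)$ and
$\Hom_{KL}(W,\Res^N_L\Ind_L^NW)$ have the same dimension. So
$Q\otimes_{\cO L}W$ has no constituent in common with $W$, and by (b) it is
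zero. As a right $\cO L$-module $Q=Qf$ is a summand of $\cO G$, hence
projective. If $Q\neq0$, it has a summand isomorphic to $j\cO L$ for a
primitive idempotent $j\in\cO Lf$. But $j\cO L\otimes_{\cO L}W\cong jW$ is
non-zero by (a), a contradiction.
\end{proof}

\section{The Finite Classical Groups}\label{sec:groups}

The conformal groups will be dealt with by Lemma~\ref{lem:conformal}. Let $V$
be a non-degenerate hermitian, symplectic or orthogonal space over $\F_q$, with
isometry group $I(V)$. Put $G(V)=SO(V)$ in the orthogonal case and $G(V)=I(V)$
otherwise. Let $0\leq w<p$ and suppose that
\[
V=V_0\perp(V_1\oplus V'_1)\perp\dots\perp(V_w\oplus V'_w),
\]
where, for $v\geq1$, the subspaces $V_v$ and $V'_v$ are totally isotropic of
dimension $d$. We allow $V_0=0$. Set
\[
G_v=G\bigl(V_0\perp(V_1\oplus V'_1)\perp\dots\perp(V_v\oplus V'_v)\bigr),
\qquad G=G_w .
\]
For $v\geq1$ the stabiliser of $V_v$ in $G_v$ is a parabolic subgroup with Levi
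complement $GL(V_v)\times G_{v-1}$. We call its unipotent radical $U_v$ and put
$U_v^+=|U_v|^{-1}\sum_{u\in U_v}u$.

Choose bases in which $V_v\oplus V'_v$ has Gram matrix
$\left(\begin{smallmatrix}0&J\\ \epsilon J&0\end{smallmatrix}\right)$. Then
$GL_d(q).2$ acts on this space by the isometries
\[
A\mapsto\begin{pmatrix}A&0\\0&A'\end{pmatrix},\qquad
s\mapsto\begin{pmatrix}0&I\\ \epsilon I&0\end{pmatrix}.
\]
This identifies $\Gamma\times I(V_0)$ with the group of isometries of $V$ that
permute the $2w$ subspaces $V_1,V'_1,\dots,V_w,V'_w$. In the orthogonal case
$\det s=(-1)^d=-1$, and $\Gamma\cap G=M$. Let $T\cong\F_{q^d}^\times$ be a
Singer cycle in $GL_d(q)$. Its Sylow $p$-subgroup $R$ is also one of $GL_d(q)$.
Put
\[
P=R^w,\qquad L=GL_d(q)^w\times G_0,\qquad N=(\Gamma\times I(V_0))\cap G .
\]

\begin{lem}\label{lem:groups}
Let $w\geq1$. Then $C_G(P)=T^w\times G_0$ and $N=LN_G(P)$. The index $[N:L]$ is
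$2^{w-1}w!$ if $V$ is orthogonal and $V_0=0$, and is $2^ww!$ otherwise. In
particular it is prime to $p$.
\end{lem}

\begin{proof}
The group $R$ acts irreducibly on $\F_q^d$, with centraliser $T$. If a
generator has eigenvalues $\xi^{q^j}$ on $V_v$, then it has the eigenvalue
$\xi^{-1}$ on $V'_v$, or $\xi^{-q_0}$ in the unitary case. As $p$ is linear,
$-1$, respectively $-q_0$, is not a power of $q$ modulo $p$. Hence
$V_1,V'_1,\dots,V_w,V'_w$ are pairwise non-isomorphic non-trivial simple
$\F_qP$-modules, while $P$ acts trivially on $V_0$. This gives the centraliser
and shows that $N_G(P)\leq N$. The Frattini argument for
$GL_d(q)^w\trianglelefteq N$ gives $N=LN_G(P)$. The index is read off from the
definitions.
\end{proof}

\section{Harish-Chandra Induction}\label{sec:hc}

\subsection{Unipotent Characters}

We recall Lusztig's parametrisation; see \cite[Section 5]{HK}. The unipotent
characters of $U_n(q)$ are labelled by the partitions of $n$. Those of the
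other groups are labelled by the symbols $\{X_0,X_1\}$ of rank $n$, taken up to
simultaneous shift. Here $|X_0|-|X_1|$ is odd for $Sp_{2n}(q)$ and
$SO_{2n+1}(q)$, is $0$ modulo $4$ for $SO^+_{2n}(q)$, and is $2$ modulo $4$ for
$SO^-_{2n}(q)$. Restriction identifies the unipotent characters of a conformal
group with those of the corresponding $G(V)$ \cite[Proposition 13.20]{DM}.

The \emph{label} of a pair $\Lambda=(X_0,X_1)$ is the partition with beta-set
$2X_0\cup(2X_1+1)$ in the unitary case, and is the symbol $\{X_0,X_1\}$
otherwise. The core of $\Lambda$ gives the $2d$-core of this partition,
respectively the $d$-core of this symbol. We call $\Lambda$ \emph{degenerate}
if the group is $SO^+_{2n}(q)$ and $X_0=X_1$.

If $\Lambda$ is non-degenerate, let $\chi_\Lambda$ be the unipotent character
with its label. This character is fixed by $I(V)$. If $\Lambda$ is degenerate
and $V\neq0$, two unipotent characters have its label, and $I(V)$ interchanges
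them. We let $\chi_\Lambda$ be their sum. (For the action of $I(V)$ see
\cite[Theorem 2.5]{Ma}.) If $\Lambda$ is degenerate and $V=0$, we let
$\chi_\Lambda$ be twice the trivial character.

Thus, if $V\neq0$ and $\Lambda,\Lambda'$ have the same core $\rho$, then
\begin{equation}\label{eq:inner}
\langle\chi_\Lambda,\chi_{\Lambda'}\rangle=
\begin{cases}
\delta_{\Lambda,\Lambda'}&\text{if $\rho$ is non-degenerate,}\\
\delta_{\Lambda,\Lambda'}+\delta_{\Lambda^*,\Lambda'}&\text{if $\rho$ is
degenerate.}
\end{cases}
\end{equation}

\subsection{The Branching Rule}

Harish-Chandra induction and restriction take unipotent characters to sums of
unipotent characters. By the Howlett--Lehrer comparison theorem the
multiplicities are given by the Littlewood--Richardson rule for Weyl groups
\cite[Sections 3 and 5.3]{HK}. We need the following case. Let $\chi_\gamma$ be
the unipotent character of $GL_d(q)$ labelled by $\gamma\vdash d$, and suppose
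that the top rows of both abaci of $\Lambda$ are full. Then, in terms of Schur
functions,
\begin{equation}\label{eq:branch}
R_{GL_d(q)\times G_{v-1}}^{G_v}(\chi_\gamma\otimes\chi_\Lambda)=
\sum_{\Lambda\subset\Lambda',\ |\Lambda'/\Lambda|=d}
\langle s_{\lambda'_0/\lambda_0}\,s_{\lambda'_1/\lambda_1},\,s_\gamma\rangle\,
\chi_{\Lambda'} .
\end{equation}
This is the rule for a Weyl group of type $B$. For orthogonal groups with
$|X_0|=|X_1|$ the relevant Weyl group has type $D$. There $\chi_\Lambda$
corresponds to the restriction of the character $(\lambda_0,\lambda_1)$ of type
$B$, and \eqref{eq:branch} follows from the rule in type $B$ by Mackey's
formula. There is a single double coset unless $G_{v-1}$ has rank zero. In that
case there are two, represented by the central elements $\pm1$ since $d$ is
odd. This accounts for the factor $2$ in our convention for $V=0$.

\section{Unipotent Blocks of Finite Classical Groups}\label{sec:blocks}

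\subsection{Blocks and Defect Groups}

Let $a$ be the principal block idempotent of $\cO GL_d(q)$, and $a'$ that of
$kT$. The unipotent characters in $a$ are the $\chi_\gamma$ with $\gamma$ a
hook \cite{FS82}, and they label all but one of the vertices of its Brauer tree
\cite{FS84}. So every simple module in $a$ occurs in the reduction of
\[
\eta=\sum_{\gamma\text{ a hook of size }d}\chi_\gamma .
\]

We quote the classification of unipotent blocks in the following form. It is
due to P. Fong and B. Srinivasan \cite{FS82,FS89} and to M. Cabanes and M.
Enguehard \cite[Theorem 4.4]{CE94}. For the inclusion of Brauer pairs in (3)
see also \cite[Theorem 2.5]{CE99}.

\begin{thm}\label{thm:blocks}
Let $\rho$ be any core such that $\chi_\rho$ is a character of $G_0$, let
$\chi$ be an irreducible constituent of $\chi_\rho$, and let $1\leq v\leq w<p$.
\begin{enumerate}
\item The character $\chi$ has defect zero.
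\item There is a block idempotent $b_v$ of $\cO G_v$ whose unipotent characters
are the constituents of those $\chi_\Lambda$ for which the core of $\Lambda$
has the same label as $\rho$. It has defect group $R^v$.
\item The block idempotent of $C_{G_v}(R^v)=T^v\times G_0$ corresponding to
$1\otimes\chi$ is a summand of $\Br_{R^v}(b_v)$.
\end{enumerate}
\end{thm}

Let $b_0$ be the sum of the one or two block idempotents of $\cO G_0$ given by
(1), and let $\bar b_0$ be its image in $kG_0$. The idempotent
$a'^{\otimes v}\otimes\bar b_0$ is stable under $N_{G_v}(R^v)$, by
Lemma~\ref{lem:groups} applied to $G_v$. So (3) and Brauer's first main theorem
give
\begin{equation}\label{eq:brauer}
\Br_{R^v}(b_v)=a'^{\otimes v}\otimes\bar b_0 .
\end{equation}

If $\rho$ is $w$-Rouquier, we call $\cO Gb_w$ (or, for $w=0$, any block of it)
a \emph{Rouquier block of weight $w$}. It is \emph{degenerate} if $\rho$ is.
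The same terms apply to the block of a conformal group which contains the
corresponding unipotent characters. In the unitary case runner $j$ of $X_t$ is
runner $2j+t$ of the $2d$-abacus of the partition. So in all cases this is the
condition of \cite[Section 9]{Liv}, with no restriction on the rank of $\rho$.

\subsection{The Conformal Groups}

The next lemma is a special case of results of \cite{CE93}. We include a direct
proof.

\begin{lem}\label{lem:conformal}
Let $G$ be $Sp_{2n}(q)$ or $SO^\pm_{2n}(q)$, and let $\hat G$ be $CSp_{2n}(q)$
or $CSO^\pm_{2n}(q)$ accordingly. Let $\hat\chi$ be a unipotent character of
$\hat G$, and let $\hat b$ and $b$ be the block idempotents of $\hat\chi$ and
of its restriction to $G$. Then
$\cO\hat G\hat b\cong\cO Gb\otimes_\cO\cO Z_p$.
\end{lem}

\begin{proof}
Regard $Z_p$ as a group of scalars. As $p$ is odd, $H=G\times Z_p$ is a normal
subgroup of $\hat G$ with cyclic $p'$-quotient. The linear characters $\zeta$
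of $\hat G/H$ act on $\cO\hat G$ by $g\mapsto\zeta(g)g$, with fixed algebra
$\cO H$. The block $b$ of $H$ contains the irreducible character
$\Res_H\hat\chi$. So it is $\hat G$-stable, and every block covering it
contains one of the characters $\zeta\hat\chi$. These belong to the Lusztig
series of distinct central $p'$-elements of the dual group, so they lie in
distinct blocks \cite{BM}. Hence $b=\sum_\zeta\zeta(\hat b)$ is an orthogonal
sum. It follows that $x\mapsto x\hat b$ and $y\mapsto\sum_\zeta\zeta(y)$ are
mutually inverse isomorphisms between $\cO Hb$ and $\cO\hat G\hat b$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We keep the notation of Sections~\ref{sec:groups}--\ref{sec:blocks}. Let
$1\leq w<p$, let $\rho$ be $w$-Rouquier, and put $b=b_w$ and
$f=a^{\otimes w}\otimes b_0$. Then $f$ is an $N$-stable sum of one or two block
idempotents of $\cO L$ with defect group $P$.

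\begin{thm}\label{thm:main}
The algebra $\cO Nf$ is a block, and a direct summand of the
$(\cO G,\cO N)$-bimodule $\cO G$ induces a Morita equivalence between $\cO Gb$
and $\cO Nf$.
\end{thm}

We shall apply Proposition~\ref{prop:criterion} to
\[
e=b_wU_w^+\cdots b_1U_1^+f
\]
and to a module $W$ with character $\psi=\eta^{\otimes w}\otimes\chi_\rho$.

\begin{lem}\label{lem:e}$ $
\begin{enumerate}
\item The element $e$ is an idempotent of $(\cO G)^L$, and
$\Br_P(e)=\Br_P(f)=\Br_P(b)$.
\item The character of $Y=KGe\otimes_{KL}W$ is
$\theta=\sum m_\Lambda\chi_\Lambda$, the sum being over the pairs with core
$\rho$ and weight $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The idempotents $b_v,U_v^+\in\cO G_v$ commute with each other, with
$G_{v-1}$ and with $L$. So the factors of $e$ are commuting idempotents of
$(\cO G)^L$. We have $C_G(P)\cap U_v\leq L\cap U_v=1$, so $\Br_P(U_v^+)$ is a
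non-zero scalar idempotent, that is, $1$. By \eqref{eq:brauer},
$\Br_P(b_v)=a'^{\otimes v}\otimes\bar b_0$. By Brauer's third main theorem,
$\Br_P(f)=a'^{\otimes w}\otimes\bar b_0$. Multiplying these gives the claim.

(2) Tensoring with $KGe$ performs $w$ successive Harish-Chandra inductions,
each followed by projection onto a block. So $Y$ has character $\theta_w$,
where
\[
\theta_0=\chi_\rho,\qquad
\theta_v=b_v\,R_{GL_d(q)\times G_{v-1}}^{G_v}(\eta\otimes\theta_{v-1}).
\]
Let $\Lambda$ have core $\rho$ and weight $v-1<w$. Its top rows are full, since
each runner has at least $w$ beads. By Theorem~\ref{thm:blocks}(2), a term
$\chi_{\Lambda'}$ of \eqref{eq:branch} survives multiplication by $b_v$ if
$\Lambda'$ has core $\rho$, and only if it has core $\rho$ or $\rho^*$. By
Lemma~\ref{lem:abacus}(1) the surviving terms are exactly those with
$\Lambda\to\Lambda'$. By Lemma~\ref{lem:abacus}(2) each has coefficient $1$ for
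one hook $\gamma$ and $0$ for the others. Hence
\[
b_v\,R_{GL_d(q)\times G_{v-1}}^{G_v}(\eta\otimes\chi_\Lambda)
=\sum_{\Lambda\to\Lambda'}\chi_{\Lambda'},
\]
and the claim follows by induction on $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:groups} and~\ref{lem:e}(1), only conditions (a)--(c) of
Proposition~\ref{prop:criterion} remain to be checked.

Condition (a) holds because the reduction of $\eta$ contains every simple
module in $a$, and that of $\chi_\rho$ contains every simple module in $b_0$.

The module $eY$ lies in $f$ and is a summand of the Harish-Chandra restriction
of $Y$ to $L$. So its constituents are unipotent characters in $f$. All of
these occur in $\psi$, which proves (b).

The character $\psi$ is $N$-stable, being a multiple of the sum of the
unipotent characters in $f$. Therefore
\[
\langle\Ind_L^N\psi,\Ind_L^N\psi\rangle=[N:L]\langle\psi,\psi\rangle
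=d^w\,[N:L]\,\langle\chi_\rho,\chi_\rho\rangle .
\]
Let $\kappa=2$ if $\rho$ is degenerate and $\kappa=1$ otherwise. Then
$[N:L]=2^ww!$ and $\langle\chi_\rho,\chi_\rho\rangle=\kappa$, except when
$\rho$ is degenerate and $V_0=0$, where these numbers are $2^{w-1}w!$ and $4$.
In every case the right-hand side is $\kappa(2d)^ww!$. On the other hand
$m_{\Lambda^*}=m_\Lambda$ when $\rho$ is degenerate. So
Lemma~\ref{lem:e}(2), \eqref{eq:inner} and Lemma~\ref{lem:count} give
\[
\langle\theta,\theta\rangle=\kappa\sum m_\Lambda^2=\kappa(2d)^ww! .
\]
This proves (c).
\end{proof}

It remains to remove the factor of defect zero from $\cO Nf$. This is standard
Clifford theory.

\begin{lem}\label{lem:local}
The block $\cO Nf$ is a full matrix algebra over the principal block of
$\cO\Gamma$ if $\rho$ is non-degenerate, and over that of $\cO M$ if $\rho$ is
degenerate.
\end{lem}

\begin{proof}
Suppose that $\rho$ is non-degenerate. Then $V_0\neq0$ in the orthogonal case,
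so the projection $N\to\Gamma$ is always onto, with kernel $G_0$. The character
$\chi_\rho$ is $I(V_0)$-stable and $[I(V_0):G_0]\leq2$, so it extends to the
character of a representation $\sigma:I(V_0)\to GL_\ell(\cO)$. As $\chi_\rho$
has defect zero, $\sigma$ maps $\cO G_0b_0$ isomorphically onto
$\Mat_\ell(\cO)$. The algebra homomorphism
\[
\cO Nb_0\to\cO\Gamma\otimes_\cO\Mat_\ell(\cO),\qquad
(g,h)b_0\mapsto g\otimes\sigma(h),
\]
thus maps each $(g,h)\cO G_0b_0$ bijectively onto $g\otimes\Mat_\ell(\cO)$. It
is therefore an isomorphism, and it sends $f$ to $a^{\otimes w}\otimes1$.

Suppose that $\rho$ is degenerate. If $V_0=0$, then $N=M$ and
$f=a^{\otimes w}$. Otherwise $b_0=c+c'$ for two block idempotents of defect
zero, which $N$ interchanges with stabiliser $M\times G_0$. Hence
$\cO Nf\cong\Mat_2(\cO Ma^{\otimes w}\otimes_\cO\cO G_0c)$, and $\cO G_0c$ is a
full matrix algebra over $\cO$.

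So $\cO Nf$ is a full matrix algebra over $\cO\Gamma a^{\otimes w}$,
respectively $\cO Ma^{\otimes w}$. The latter algebra is a block because
$\cO Nf$ is, and it contains the trivial character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Lemma~\ref{lem:conformal} it suffices to treat the groups $G(V)$. If $w=0$,
then $B$ has defect zero and $\Gamma=M=1$, so (1) and (2) hold. If $w\geq1$,
they follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:local}.

For existence, take the core with $(j+1)(w+1)$ beads on runner $j$ of both
abaci. It is $w$-Rouquier, and for the family $SO^+_{2n}(q)$ it is degenerate.
Adding beads to the last runner of $X_0$ keeps it $w$-Rouquier and gives
$|X_0|-|X_1|$ any positive value. This provides a non-degenerate $w$-Rouquier
core for every family.
\end{proof}

\end{document}
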